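# Analytic verification of a pseudohyperbolic spiral attractor in the generalized Lorenz system: fast rotation, tangent subspaces and volume expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four-dimensional generalization of the Lorenz system is the standard candidate for a pseudohyperbolic spiral attractor, that is, a robustly chaotic attractor containing a saddle-focus. The evidence for this has been numerical. We prove, without computer assistance, that the system has such an attractor for an open set of positive parameters. Averaging over a fast rotation gives a three-dimensional flow whose return map is close to an expanding logarithmic map. From this map we derive a splitting of the tangent space into a volume expanding subspace and a strongly contracting one, with the angle between them bounded away from zero. Finally, we show that the absorbing domain holds exactly one attractor and that the saddle-focus belongs to it.

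## INTRODUCTION

A chaotic regime can be relied upon only if it survives small changes of the equations. Uniformly hyperbolic attractors do survive them, but they cannot contain an equilibrium together with other orbits. Turaev and Shilnikov [1] introduced the wider class of pseudohyperbolic attractors, which have the following properties.

(i) The tangent space splits continuously into invariant subspaces $E^{cu}$ and $E^{ss}$, so the angle between them is bounded away from zero.

(ii) Volumes in $E^{cu}$ grow exponentially.

(iii) Vectors in $E^{ss}$ decay exponentially.

(iv) This decay is exponentially faster than any decay in $E^{cu}$.

Their main example is a geometric model of a *spiral* attractor, one containing a saddle-focus. As a possible realization, the book [2, Problem C.7.No.86] proposed the generalized Lorenz system

$$\dot x=\sigma(y-x),\quad \dot y=x(r-z)-y,\quad \dot z=xy-bz+\mu w,\quad \dot w=-bw-\mu z. \tag{1}$$

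Kuptsov and Kuznetsov [3] tested (i)–(iv) for this system at $\sigma=10$, $r=25$, $b=8/3$, $\mu=7$ by computing angles and Lyapunov exponents along trajectories. Gonchenko, Kazakov and Turaev [4] checked numerically that the splitting is continuous and that the attractor contains the saddle-focus. Such tests cannot cover every orbit. Proofs, with a computer [5, 6] or without one [7, 8], are available for Lorenz-like attractors of three-dimensional flows. We know of no proof for (1) at any parameter values with $\mu\ne0$.

In this paper we give one. The origin $O$ of (1) has eigenvalues $\gamma$, $-b\pm i\mu$ and $-\sigma-1-\gamma$, where $\gamma>0$ for $r>1$.

**Theorem.** *There is $h_0>0$ such that for every sufficiently small $\varepsilon>0$ one can find $h\in[h_0,2h_0]$ and $\mu_0$ with the following property. If*

$$b=\varepsilon^4,\qquad r=1+\varepsilon^2,\qquad \sigma=1+h\varepsilon^3+\varepsilon^4 \tag{2}$$

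*and $\mu>\mu_0$, then (1) has a bounded absorbing domain $U$ such that:*

*(a) the maximal invariant set in $U$ is pseudohyperbolic, with $\dim E^{cu}=3$ and $\dim E^{ss}=1$;*

*(b) $U$ contains exactly one attractor, and this attractor contains the saddle-focus $O$.*

*Both statements persist under $C^1$-small perturbations. In particular, they hold on an open set of positive $(\sigma,r,b,\mu)$.*

Several ingredients have precedents. Adding a neutral phase to a Lorenz-like attractor is the idea of [9], and cone conditions for the return map go back to [10]. Singular hyperbolic attractors near heteroclinic cycles appear in [8, 11], slow drift along an invariant axis in [12, 13], and the logarithmic map in [14]. The use of volume expansion to force the saddle-focus into the attractor comes from [1].

Section 1 prepares the tools, Sect. 2 proves the theorem, and Sect. 3 discusses its scope.

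## 1. SOME BASICS OF THE TANGENT SPACE ANALYSIS

### 1.1. Pseudohyperbolicity and Changes of Time

A compact invariant set of a flow $\Phi^t$ is *pseudohyperbolic* if it has a continuous invariant splitting $E^{cu}\oplus E^{ss}$ such that, for $t\ge0$,

$$N_t\le Ce^{-ct},\qquad N_t\,\|(D\Phi^t|_{E^{cu}})^{-1}\|\le Ce^{-ct},\qquad |\det D\Phi^t|_{E^{cu}}|\ge C^{-1}e^{ct}. \tag{3}$$

Here $N_t=\|D\Phi^t|_{E^{ss}}\|$, and for us $\dim E^{ss}=1$. For the maximal invariant set of an absorbing domain, of a flow or a map, this property is $C^1$-open. It gives every orbit in the domain a positive maximal Lyapunov exponent [1, 4].

As in [4], an *attractor* is a chain-transitive compact invariant set that is an intersection of absorbing domains. Every bounded absorbing domain contains an attractor, and distinct attractors are disjoint. Chains are always taken inside the set in question.

**Lemma 1.** *(a) For pseudohyperbolicity it suffices to have a continuous invariant hyperplane field $E^{cu}$ satisfying (3), with $N_t$ the norm of the map induced on the quotient by $E^{cu}$.*

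*(b) Multiplying the vector field by a smooth positive function preserves pseudohyperbolicity.*

*Proof.* (a) By the second inequality, the backward graph transform of line fields transverse to $E^{cu}$ is a contraction for large $t$. Its fixed point is $E^{ss}$.

(b) The velocity is bounded and the quotient is expanded in backward time, so the velocity lies in $E^{cu}$. The new flow is $\Phi^{t(s,u)}(u)$, and its derivative is $D\Phi^t$ plus a term parallel to the velocity. Thus $E^{cu}$ stays invariant and $N_t$ is unchanged. The determinant is multiplied by a ratio of two values of the function. The inverse on $E^{cu}$ acquires a term bounded by
$$C\int_0^t\|(D\Phi^{t-\tau}|_{E^{cu}(\Phi^\tau u)})^{-1}\|\,d\tau .$$
Since $N_t(u)=N_\tau(u)N_{t-\tau}(\Phi^\tau u)$, its product with $N_t$ is $O(te^{-ct})$. Now apply (a). ∎

### 1.2. Averaging over the Fast Rotation

Replace $(x,y,z,w)$ in (1) by $\mu(x,y,z,w)$ and put
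$$m=1+x^2,\qquad n=\frac{y-xw}{\sqrt m},\qquad q=\frac{xy+w}{\sqrt m}.$$
With $y=(n+xq)/\sqrt m$ and $w=(q-xn)/\sqrt m$, the equations become

$$\begin{aligned}
\dot x&=\sigma(y-x), & \dot n&=\frac{rx-y+bxw}{\sqrt m}-\frac{q\dot x}{m},\\
\dot z&=-bz+\mu\sqrt m\,q, & \dot q&=\frac{x(rx-y)-bw}{\sqrt m}+\frac{n\dot x}{m}-\mu\sqrt m\,z.
\end{aligned}$$

Dividing this field by $\sqrt m$ gives $\mu\Omega u+\Xi(u)$. Here $\Omega$ generates rotations of the $(z,q)$-plane and $\Xi$ does not depend on $\mu$. Let $\bar\Xi$ be the average of $\Xi$ over these rotations. The substitution
$$u\mapsto u+\frac1{2\pi\mu}\int_0^{2\pi}s\,e^{-s\Omega}(\Xi-\bar\Xi)(e^{s\Omega}u)\,ds$$
turns the field into $\mu\Omega+\bar\Xi+O(1/\mu)$, in $C^1$ on compact sets.

Call a field *near-averaged* if it equals $\mu\Omega+\bar\Xi+\Xi_1$, with arbitrary $\mu$ and sufficiently $C^1$-small $\Xi_1$. In the rotating frame one sees that its time-one map is $C^1$-close, uniformly in $\mu$, to the time-one map of $\bar\Xi$ followed by a rotation. By Lemma 1, it suffices to prove (a) and (b) for near-averaged fields.

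The field $\sqrt m\,\bar\Xi$ is

$$\begin{gathered}
\dot x=\sigma\Big(\frac n{\sqrt m}-x\Big),\qquad
\dot n=\frac{rx}{\sqrt m}-\frac{1+bx^2}{m}\,n-\frac{\sigma x(z^2+q^2)}{2m^{3/2}},\\
\dot z+i\dot q=\frac12\Big(\frac{\sigma xn}{m^{3/2}}-\frac{x^2+b}{m}-b\Big)(z+iq).
\end{gathered}$$

Introduce
$$\ell=\int_0^x\sqrt{1+s^2}\,ds,\qquad V=\sigma(n-x\sqrt m),\qquad \zeta=\frac{\sigma(z+iq)}{(4m)^{1/4}},\qquad I=|\zeta|^2 .$$
Then $\dot\zeta=G\zeta/2$, and $\pi(\ell,V,\zeta)=(\ell,V,I)$ projects the flow onto

$$\dot\ell=V,\qquad \dot V=-DV-F,\qquad \dot I=GI. \tag{4}$$

With $a=\sigma(r-1)$ and $g=\sigma-1-b$, the coefficients are

$$G=\frac{gx^2-2b}{m},\qquad D=\sigma+1+2b+G,\qquad F=F_0+\frac{xI}{m},\qquad F_0=\frac{\sigma bx^3-ax}{\sqrt m}.$$

System (4) is symmetric under $(\ell,V)\mapsto(-\ell,-V)$. We write $j=\ln I$, and a hat denotes the preimage under $\pi$.

### 1.3. Evolution of Tangent Planes

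From now on (2) holds with $h\in[h_0,2h_0]$, so $g=h\varepsilon^3$ and $a=\sigma\varepsilon^2$. System (4) has the equilibria $O$ and $P_\pm$, the latter at $x=\pm1/\varepsilon$, $V=I=0$. Let $\ell_P$ be the value of $\ell$ at $P_+$. Direct differentiation gives

$$\begin{gathered}
D=2+O(g),\qquad D_\ell=G_\ell=O(g|x|m^{-5/2}),\\
F_\ell=\frac{I(1-x^2)}{m^{5/2}}-\frac a{m^2}+\frac{\sigma bx^2(3+2x^2)}{m^2}.
\end{gathered}\tag{5}$$

We choose a small $\eta$, a large $h_0$, a large $R$ and a small $\varepsilon$, in this order. The positive constants $C,c$ do not depend on $\varepsilon$, $h$ or the orbit. The symbol $o(1)$ denotes a quantity that becomes uniformly as small as we wish when $R$ is large and then $\varepsilon$ is small.

We often use a *relaxation estimate*, which follows from variation of constants. If $\dot\nu=-d(t)\nu+O(k(t))$, where $d\ge1$, $k>0$ and $\dot k\ge-k/2$, then $\nu=O(k+|\nu(0)|e^{-t})$.

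A plane $\delta V=A\,\delta\ell+B\,\delta I$ carried by the linearized flow obeys

$$\dot A=-(D+A)A-BIG_\ell-D_\ell V-F_\ell,\qquad \dot B=-(D+A+G)B-\frac xm. \tag{6}$$

For any variation, $\Delta=\delta V-A\delta\ell-B\delta I$ satisfies $\dot\Delta=-(D+A)\Delta$. If the plane contains both the velocity and the variation, then $\dot V=AV+BGI$, and

$$W=G\,\delta\ell-V\delta j\qquad\text{satisfies}\qquad \dot W=AW. \tag{7}$$

Adding a multiple of the velocity to the variation does not change $W$. So $W$ can be evaluated on cross-sections.

The *slow region* consists of the points with $|x|\le2/\varepsilon$, $|V|\le1$, $0\le I\le2h_0$ for which either $I\le1/50$ or $|x|\ge R$.

**Lemma 2.** *In the slow region the box $\mathcal C=\{|A|\le1/10,\ |B|\le1/2\}$ is forward invariant for (6). Distances in it, in the maximum norm, decay at least as $e^{-t}$.*

*Proof.* There $|F_\ell|\le1/50+o(1)$ and $|x/m|\le1/2$, while $D-2$, $G$, $IG_\ell$ and $D_\ell V$ are $o(1)$. Hence (6) points inward on $\partial\mathcal C$. Up to $o(1)$, the rows of its Jacobian are $(-2-2A,\,0)$ and $(-B,\,-2-A)$, which gives the contraction. ∎

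## 2. PROOF OF PSEUDOHYPERBOLICITY

An orbit of the attractor leaves $O$, approaches $P_+$ or $P_-$, falls back to the $I$-axis, and spirals down this axis toward $O$. We follow these stages in turn.

### 2.1. Passage near the Origin and along a Wing

Regard $a,b,g$ as independent small parameters. When they vanish, the origin of (4) has eigenvalues $0,0,-2$. The reduction theorem [2, Ch. 5] gives, in a box of fixed size, a $C^3$ center manifold $V=H(\ell,I)$ and a $C^3$ strong stable foliation, both symmetric. Let $(X,J)$ be the values of $(\ell,I)$ at the base point of a fiber, and let $Y=V-H(\ell,I)$. Then

$$\dot X=H(X,J),\qquad \dot J=G(X)J,\qquad \dot Y=-\beta(X,J,Y)\,Y,\qquad \beta\ge3/2. \tag{8}$$

Take the box so small that $|I|\le1/50$ in it and the Jacobian of the first two equations has norm at most $1/20$. Fix a section $\Sigma=\{J=\eta\}$ of the box, with coordinates $(X,Y)$.

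Since $H$ is odd in $X$, we have $H=X(\lambda(J)+O(X^2))$ and $H_X=H/X+O(X^2)$. At zero parameters $\lambda^2+2\lambda+J=0$. So, for a small box,
$$\gamma-J\le\lambda(J)\le\gamma,\qquad \gamma=\lambda(0)=\varepsilon^2/2+O(\varepsilon^4).$$

**Lemma 3.** *Let $0<X\le e^{-1/b}$. The orbit of $(X,0)\in\Sigma$ stays in the slow region while it reaches successively $\ell=\varepsilon^2$, $\ell=\ell_P-1$, $I=\varepsilon^3$ and $x=R$. The first stage takes a time $T\asymp\varepsilon^{-2}\ln(1/X)$, and the other three take $O(\varepsilon T)$. The values $j_2$ and $j_3$ of $j$ at $\ell=\ell_P-1$ and at the final section $x=R$ satisfy*

$$-j_2\asymp\varepsilon^2\ln\frac1X,\qquad \frac{dj_2}{d\ln X}=4\varepsilon^2(1+o(1)),\qquad e^{j_3}=\frac{2h}3+o(1), \tag{9}$$

$$\frac{dj_3}{d\ln X}=-(1+o(1))\,\frac{12\varepsilon^5}{h}\exp\Big[\frac\varepsilon h\big(1+O(\varepsilon^2)\big)j_2\Big]. \tag{10}$$

*Proof.* We apply (7) to the tangent plane of the surface filled by these orbits. It starts as the tangent plane of the center manifold, so it lies in $\mathcal C$. The constants in this proof do not depend on $R$.

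*Stage 1: up to $\ell=\varepsilon^2$.* Here $G=-2b(1+o(1))$ and $\gamma/2-J\le\dot X/X\le2\gamma$. Since $\int J\,dt\le\eta/b$, this gives the estimate for $T$. In particular $T\ge c\varepsilon^{-6}$. The final value of $j$ is $j_1=-2bT(1+o(1))$.

Until the time $4b^{-1}\ln(1/\varepsilon)$ we have $X\le e^{-1/(2b)}$. Afterwards $J\le\varepsilon^4$ and $\dot X/X\ge\gamma/2$. Hence $\int X^2dt=O(\varepsilon^2)$. As $A=H_X$, the ratio $W/X$ changes by a factor $1+O(\varepsilon^2)$. Up to factors $1+o(1)$, it equals $-2b\,\delta\ln X$ at the start and $-\gamma\,\delta j_1$ at the end. Thus $dj_1/d\ln X=4\varepsilon^2(1+o(1))$.

*Stage 2: up to $\ell=\ell_P-1$.* Here $-F_0\ge c\varepsilon^4$ and $\partial_\ell F_0=O(\varepsilon^2)$. The ratio $\nu=-V/F_0$ starts at $1/2+O(\varepsilon^2)$ and obeys
$$\dot\nu=1-D\nu+\nu^2\partial_\ell F_0+\frac{xI}{mF_0}.$$
So $\nu=1/2+O(\varepsilon^2)$ as long as $I\le\varepsilon^{10}$. The stage then lasts $\int d\ell/V=O(\varepsilon^{-4}\ln(1/\varepsilon))$, and $j$ changes by $O(\varepsilon^{-1}\ln(1/\varepsilon))$. Since $j_1\le-c\varepsilon^{-2}$, in fact $I\le e^{-c/\varepsilon^2}$ throughout, and $j_2=j_1(1+o(1))$.

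Next, $\frac d{dt}\ln|W/V|=-BGI/V$ has integral $o(1)$. Hence $\delta j_2=(1+o(1))\delta j_1$, which proves the first two relations in (9). At the end of the stage
$$V=b(1+o(1)),\qquad W=-b(1+o(1))\,\delta j_2,\qquad A=O(\varepsilon^2).$$

*Stage 3: up to $I=\varepsilon^3$.* Restart time at zero and put $\tilde V=V+\int_{\ell_P}^\ell D\,d\ell$. While $|\ell-\ell_P|\le10$, (5) gives
$$F_\ell=2b+O(\varepsilon^6),\qquad G=g(1+O(\varepsilon^2)),\qquad F_0=b(1+O(\varepsilon^2))(\tilde V-V).$$
Since $\dot{\tilde V}=-F$, the norm $Z=|\tilde V|+|V|/4$ satisfies $\dot Z\le-bZ/2+4\varepsilon I$. Therefore
$$Z\le3e^{-bt/2}+O(\varepsilon^{-2}I).$$
For large $h_0$ the last term is small, so the restriction on $\ell$ persists. The relaxation estimate now gives
$$V=-\frac{\varepsilon I}2+O(\varepsilon^2I+be^{-bt/2}),\qquad A=-b+O(\varepsilon^6+\varepsilon^2e^{-t}).$$

The stage lasts $(3\ln\varepsilon-j_2)g^{-1}(1+O(\varepsilon^2))$. This is $O(\varepsilon T)$ and at least $c\varepsilon^{-5}$. As $b/g=\varepsilon/h$,
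$$\int A\,dt=\frac\varepsilon h\big(1+O(\varepsilon^2)\big)j_2+o(1).$$
At the end $x=x_0=\varepsilon^{-1}(1+O(\varepsilon^3))$, $V=-\frac I{2x}(1+O(\varepsilon))$ and $A=O(b)$.

*Stage 4: up to $x=R$.* Put $\vartheta=x^{-2}+\varepsilon$. Suppose provisionally that $|F_0|\le K\varepsilon^2I$, with a large constant $K$; this holds initially. Then $F=(I/x)(1+O(\vartheta))$, and $\nu=-xV/I$ obeys
$$\dot\nu=-(2+O(\vartheta))\nu+1+O(\vartheta).$$
Hence $V=-\frac I{2x}(1+O(\vartheta))$. It follows that $dI/dx=-2gx^2(1+O(\vartheta))$, and
$$I=\varepsilon^3+\tfrac23g\,(x_0^3-x^3)(1+o(1))\ge\varepsilon^3+\varepsilon(x_0-x).$$
On the other hand, $|F_0|\le a|1-\varepsilon^2x^2|\le C\varepsilon^2(\varepsilon^3+\varepsilon(x_0-x))$, with $C$ independent of $K$. So the provisional bound persists. We obtain the last relation in (9), and the stage lasts $O(\varepsilon^{-3}\ln(1/\varepsilon))$.

The term $a/m^2$ in (5) is $O(b)$ for $x\ge1/(2\varepsilon)$. For smaller $x$ we have $I\ge c$, and it is $O(\varepsilon^2I/x^3)$. Thus (6) reads
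$$\dot A=-(D+A)A+\frac I{x^3}(1+O(\vartheta))+O(b).$$
The relaxation estimate for $A-I/(2x^3)$ gives $A=\frac I{2x^3}(1+O(\vartheta))+O(b)$. Since $dt=-(2x^2/I)(1+O(\vartheta))\,dx$,
$$\int A\,dt=\ln\frac1{\varepsilon R}+O\Big(R^{-2}+\varepsilon\ln\frac1\varepsilon\Big).$$
At the end $W=-V\delta j_3=\frac h{3R}(1+o(1))\delta j_3$. Multiplying the factors from the four stages gives (10). ∎

By (9) and (10), $|dj_3/d\ln X|\le X^{c\varepsilon^3}$. Along the curve of exit points, $|\delta V|\le|\delta I|/2$. So the exit points converge as $X\to0$, and all of them lie within $e^{-c/\varepsilon}$ of the limit. By Stage 3 the limit belongs to the one-dimensional unstable manifold $W^u(P_+)$. We denote by $S$ the two symmetric discs of radius of order $e^{-c/\varepsilon}$ in $|x|=R$ that contain the exit points.

Stages 2 and 3 with $I=0$ show that the separatrices of $O$ tend to $P_\pm$. Together with the three equilibria they form an arc $\Gamma$.

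### 2.2. Return along the Axis

Near the $I$-axis, for $I\ge2$, put $D_0=\sigma+1$ and
$$\omega=\sqrt{I-a-D_0^2/4},\qquad \psi_0=V+\Big(\frac{D_0}2+i\omega\Big)\ell,\qquad \psi=\psi_0+\frac{b\,\omega_j}{2i\omega^2}\,\bar\psi_0,\qquad \chi=\ln\psi .$$
Also let $\Theta(I)=\int_2^Is^{-1}\sqrt{s-1}\,ds$.

**Lemma 4.** *An orbit starting at $x=R$, $|V_3|\le1$, $I_3=e^{j_3}\in[h_0/2,2h_0]$ reaches $I=2$ in time $O(1/b)$. On that section, for a continuous branch of $\chi$,*

$$\begin{aligned}
2b\chi&=-\ln(I_3/2)+i\Theta(I_3)+o(1),\\
2b\,\delta\chi&=\big(-1+i\sqrt{I_3-1}\big)\delta j_3+o(1)\,\|\delta\|,
\end{aligned}\tag{11}$$

*where $\|\delta\|=|\delta j_3|+|\delta V_3|$.*

*Proof.* At $\varepsilon=0$ the variable $I$ is constant and $\ddot\ell+2\dot\ell+xI/m=0$. The energy $V^2/2+I\sqrt m$ shows that all these orbits tend to the axis. So, after a time independent of $\varepsilon$, the orbit is near the axis with $\chi=O(1)$. Its variation then satisfies $\delta\chi=O(\|\delta\|)$ and $\delta j=\delta j_3+O(g)\|\delta\|$.

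From then on
$$\dot\psi_0=\Big(-\frac{D_0}2+i\omega\Big)\psi_0-\frac{b\,\omega_j}{\omega}(\psi_0-\bar\psi_0)+O(|\psi_0|^3).$$
Passing to $\psi$ removes the term with $\bar\psi_0$ and gives
$$\dot\chi=-\frac{D_0}2+i\omega-\frac{b\,\omega_j}\omega+O(b^2+|\psi|^2),\qquad \frac{dj}{dt}=-2b+O(g|\psi|^2).$$
The first derivatives of the remainders in $(\chi,j)$ obey the same bounds. Since $|\psi|\le Ce^{-t/2}$, integration gives the first formula.

For $t=O(1/b)$ the variational equations give $|\delta\chi|\le C(1+t)\|\delta\|$, and then
$$\delta j=\delta j_3+O(g)\|\delta\|,\qquad \delta\chi=i\,\delta j_3\int\omega_j\,dt+O(g/b)\|\delta\| .$$
At $I=2$ the integral equals $(\sqrt{I_3-1}-1+o(1))/(2b)$. The arrival time varies by $(1+o(1))\delta j/(2b)$, and $\dot\chi=-1+i+o(1)$ there. Adding this contribution gives the second formula. ∎

The passage from $I=2$ to $\Sigma$ along the axis takes time $\ln(2/\eta)/(2b)$. By Gronwall's inequality there is $C_0\ge1$, depending only on $\eta$, with the following properties.

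- The map $\psi\mapsto(X,Y)$ is defined for $|\psi|\le e^{-C_0/b}$ and vanishes at $0$.
- Its first two derivatives, and the inverse of its derivative at $0$, are bounded by $e^{C_0/b}$.
- The linear part of $X$ is $\operatorname{Im}(L\psi)$, where $e^{-C_0/b}\le|L|\le e^{C_0/b}$. A branch of $\arg L$ continuous in $h$ is bounded by $C_0/b$, because the linearized flow turns covectors at a bounded rate.

Now fix $h_0$ large enough for Lemma 3 and such that
$$\ln(h_0/3)\ge8C_0,\qquad \Theta(4h_0/3)-\Theta(2h_0/3)\ge6C_0 .$$
By (9) and (11), orbits from $S$ have $|\psi|\le e^{-3C_0/b}$ at $I=2$. They reach $\Sigma$ with $|X|,|Y|\le e^{-2/b}$.

Write $L\psi=Me^{i\varphi}$ for the orbit $W^u(P_+)$, so that $M\ge e^{-C/b}$. This orbit meets $\Sigma$ at
$$X^*=M\big(\sin\varphi+O(e^{-1/b})\big).$$
As $h$ runs over $[h_0,2h_0]$, the angle $\varphi$ gains at least $C_0/(2b)$. We restrict $h$ to an interval $[h_-,h_+]$ on which $\varphi$, modulo $2\pi$, stays in $[-\varepsilon,\varepsilon]$ and goes from $-\varepsilon$ to $\varepsilon$.

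By (11), $\chi$ varies by only $O(e^{-c/\varepsilon}/b)$ over the disc of $S$ in $x=R$. So, for all orbits from this disc,

$$\delta X=\frac M{2b}\Big(\sqrt{2h/3-1}\;\delta j_3+o(1)\|\delta\|\Big),\qquad |\delta Y|\le e^{C/b}\|\delta\| . \tag{12}$$

Consequently there is $C_1$ such that vectors tangent to $S$ with $|\delta V|\le|\delta I|/2$ arrive at $\Sigma$ with $|\delta Y|\le\frac12e^{C_1/b}|\delta X|$. Define the cone
$$\mathcal K=\{|\delta Y|\le e^{C_1/b}|\delta X|\}.$$

### 2.3. Poincaré Map

Let $\mathcal P$ be the return map to $\Sigma$. Orbits with $X=0$ tend to $O$ and do not return.

**Lemma 5.** *For $0<|X|\le e^{-1/b}$ and $|Y|\le e^{-1/b}$, the difference $\mathcal P(X,Y)-\mathcal P(X,0)$ and its first derivatives are at most $e^{-T/2}$.*

*Proof.* By (8), the two orbits have the same $(X,J)$ up to time $T$, and variations of $(X,J)$ grow at most as $e^{t/20}$. Hence the value of $Y$ at time $T$, together with its derivatives in the initial data, is $O(e^{-T})$. The derivative of $J$ at that moment is $O(1/|X|)\le e^{\varepsilon T}$.

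The rest of the return takes time $O(\varepsilon T)$. Along it the field has bounded first and second derivatives, and it crosses $\Sigma$ at a speed of order $b$. By Gronwall's inequality this transition has $C^2$-norm at most $e^{C\varepsilon T}$, on a neighborhood of radius $e^{-C\varepsilon T}$. The claim follows. ∎

Put $p=4\varepsilon^3/h$ and $\rho=pX^*$, and let
$$\Pi=\{|X|\le2X^*,\ |Y|\le e^{-1/b}\}\subset\Sigma .$$

**Lemma 6.** *For some $h\in[h_-,h_+]$ we have $X^*\ge e^{-C/b}$, and the following hold.*

*(a) The closure of $\mathcal P(\Pi\setminus\{X=0\})$ lies in the interior of $\Pi$.*

*(b) A plane spanned at a point of $\Pi$ by the velocity and a vector of $\mathcal K$ lies in $\mathcal C$ from time $\varepsilon^{-5}$ until the orbit reaches $S$.*

*(c) $D\mathcal P$ maps $\mathcal K$ into the cone of half its width. It stretches the $X$-components of vectors of $\mathcal K$ by at least $5/4$ in the metric $|dX|/(\rho^2+X^2)$.*

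*Proof.* Let $f(X)$ be the $X$-coordinate of $\mathcal P(X,0)$. It is odd, and $f(0+)=X^*$. By (10) and (12), for $X>0$,

$$f'(X)=-(1+o(1))\,\frac{6\varepsilon M\sqrt{2h/3-1}}{hX}\exp\Big[\frac\varepsilon h\big(1+O(\varepsilon^2)\big)j_2(X)\Big]. \tag{13}$$

Integrating and using (9), we get

$$MX^{C\varepsilon^3}\le X^*-f(X)\le Me^{-c/\varepsilon}. \tag{14}$$

*Choice of $h$.* We have $X^*<0$ at $h_-$ and $X^*\ge\varepsilon M/2$ at $h_+$. By (14), $f(\rho)>0$ at $h_+$, and $f(\rho)<0$ just to the right of the last zero of $X^*$. Choose $h$ in between with $f(\rho)=0$. Then (14) gives $\rho/p\ge M\rho^{C\varepsilon^3}$, whence $\rho\ge e^{-C/b}$.

*Shape of $f$.* Now $|j_2(\rho)|\le C\varepsilon^{-2}$, so at $X=\rho$ the error in the exponent of (13) is $O(\varepsilon)$. By (9) and (13), there is a number $k$ such that
$$-f'(\rho\xi)=k\,(1+o(1))\,\xi^{\,p(1+o(1))-1},\qquad 0<\xi\le2/p .$$
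The identity $\int_0^\rho|f'|\,dX=X^*=\rho/p$ forces $k=1+o(1)$.

Put $\tilde f(\xi)=f(\rho\xi)/\rho$ and $s=|\ln\xi|$. Since $\tilde f(1)=0$, we have $|\tilde f|\le(1+o(1))s$. In particular $|\tilde f|\le1/p$ on $(0,2/p]$. Together with Lemma 5 and $T\ge c\varepsilon^{-6}$, this proves (a).

*Expansion.* For $s\le\ln(2/p)$ we have $|\tilde f'|=(1+o(1))/\xi$, so
$$\frac{|\tilde f'|\,(1+\xi^2)}{1+\tilde f^{\,2}}\ge(1-o(1))\frac{2\cosh s}{1+s^2}\ge(1-o(1))\frac{2+s^2+s^4/12}{1+s^2}>\frac43 .$$
The last fraction exceeds $7/5$, because $s^4/12-2s^2/5+3/5>0$. For $\xi<p/2$ the left side is at least $e^{s/2}/(2+2s^2)$, which is large. Also $|f'|\ge p/3$. The errors from Lemma 5 are $O(e^{C_1/b-T/2})$ on $\mathcal K$, negligible compared with both $p$ and $\rho$. This gives the expansion in (c).

*Cones.* In the coordinates (8), the plane in (b) is a graph over $(\delta X,\delta J)$ of slope at most $e^{C/b}$. After time $t$ its slope is at most $e^{C/b-t/2}$. At $t=\varepsilon^{-5}$ it therefore lies in $\mathcal C$, and it remains there by Lemma 2. This proves (b). On $S$ its vectors satisfy $|\delta V|\le|\delta I|/2$, so the choice of $C_1$ completes (c). ∎

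We fix this value of $h$.

### 2.4. Tangent Subspaces and Volume Expansion

Take the closure of the union of all orbit segments that start in $\Pi\setminus\{X=0\}$ and end at their first return. It adds to these segments the forward orbits of $\Pi\cap\{X=0\}$, the arc $\Gamma$, and the arcs of $W^u(P_\pm)$ up to $\Pi$. This compact set is forward invariant. Let $\Lambda$ be its maximal invariant subset.

Thus $\Lambda$ consists of $O$, $P_\pm$, their unstable manifolds in $I\ge0$, and the orbits that cross $\Pi$ infinitely often in the past. Every orbit of $\Lambda\setminus\Gamma$ crosses the interior of $\Pi$.

**Lemma 7.** *There is a neighborhood of $\hat\Lambda$ in which, for every near-averaged field, a semiorbit that does not cross $\hat\Pi$ tends to one of the hyperbolic equilibria continuing $O$ and $P_\pm$.*

*Proof.* The limit set of such a semiorbit is chain transitive. Let the neighborhood shrink and let $\Xi_1\to0$. Any Hausdorff limit of the projections of these sets is a chain-transitive invariant subset of $\Lambda$. By transversality it avoids $\Pi$. So it lies in $\Gamma$ and is an equilibrium. The limit sets therefore eventually lie near a hyperbolic equilibrium, and then they coincide with it. ∎

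In particular, every backward semiorbit of $\bar\Xi$ that stays near $\hat\Lambda$ belongs to $\hat\Lambda$. This is Conley's criterion for asymptotic stability [15]. Take a smooth Lyapunov function [16] and average it over rotations. A small sublevel set $U$ is then absorbing for all near-averaged fields.

**Lemma 8.** *The set $\hat\Lambda$ is pseudohyperbolic for $\bar\Xi$.*

*Proof.* By Lemma 1 we may use the time of (4). Call a closed orbit segment of $\Lambda$ *transitional* if it starts on $S$ and ends at time $\varepsilon^{-5}$ after the next crossing of $\Pi$. It lasts at most $2\varepsilon^{-5}$. The rest of $\Lambda$ is relatively open and lies in the slow region. It consists of *slow* segments, each lasting at least $c\varepsilon^{-6}$.

*The invariant planes.* Call a plane at $u\in\Lambda$ admissible if it contains the velocity and its backward images lie in $\mathcal C$ on all slow segments.

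An admissible plane exists. If there are infinitely many past crossings of $\Pi$, push forward the planes of Lemma 6(b) from earlier and earlier crossings and take a limit. Otherwise the distant past is slow, and Lemma 2 gives a solution of (6) that stays in $\mathcal C$ there. It contains the velocity, since the corresponding $\Delta$ is bounded in the past and obeys $\dot\Delta=-(D+A)\Delta$. Lemma 6 and the choice of $C_1$ carry it through all later segments.

The admissible plane is unique. Distances between planes shrink as $e^{-t}$ on slow segments and grow by at most $e^{C\varepsilon^{-5}}$ on a transitional one.

Limits of admissible planes are admissible, so they form a continuous invariant field $E$. Put $E^{cu}=(D\pi)^{-1}E$. This is a hyperplane also at $\zeta=0$, since there its equation is $\delta V=A\,\delta\ell$.

*Contraction and domination.* On slow segments the quotient coordinate $\Delta$ decays at the rate $D+A\ge9/5$. Vectors of $E^{cu}$ obey
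$$\dot{\delta\ell}=A\,\delta\ell+2B\operatorname{Re}(\bar\zeta\,\delta\zeta),\qquad \dot{\delta\zeta}=\tfrac12G\,\delta\zeta+\tfrac12G_\ell\,\zeta\,\delta\ell .$$
So the norm $|\delta\ell|+10\sqrt{2h_0}\,|\delta\zeta|$ decays at a rate at most $1/5$. On transitional segments all rates are bounded by $C$. These segments occupy at most $C\varepsilon t+2\varepsilon^{-5}$ of any time interval of length $t$. Hence
$$N_t\le C_\varepsilon e^{-3t/2},\qquad \|(D\Phi^t|_{E^{cu}})^{-1}\|\le C_\varepsilon e^{t/2}.$$

*Volume expansion.* The logarithm of the determinant on $E^{cu}$ is the time integral of a continuous function. Uniform growth follows if this function has positive mean for every ergodic measure.

At $O$ the mean is $\gamma-2b>0$. At $P_\pm$ it is $G+A=g(1+o(1))>0$. For any other ergodic measure, almost every orbit crosses $\hat\Pi$ with positive frequency. At a crossing, $E^{cu}$ is spanned by the velocity, the phase direction $i\zeta$, and a vector of $\mathcal K$, and these three directions are uniformly independent. The first two vectors are carried into themselves by the linearized flow. By Lemma 6(c), the volume after $k$ crossings has grown by at least $c_\varepsilon(5/4)^k$. So the mean is positive, and Lemma 1(a) applies. ∎

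The splitting is rotation invariant. The time-one map of $\bar\Xi$ followed by any rotation is therefore pseudohyperbolic on $\hat\Lambda$. These maps form a compact family, so openness gives pseudohyperbolicity for the time-one map of every near-averaged field in $U$. A dominated splitting with given dimensions is unique, so it is invariant under the flow as well. This proves part (a) of the theorem.

### 2.5. The Saddle-Focus Belongs to the Attractor

Extend $\mathcal P$ continuously to each closed half of $\Pi$. It sends $X=0\pm$ to the first intersection of $W^u(P_\pm)$ with $\Pi$. The images of the two halves are disjoint compact sets, since their backward orbits go through different wings. For small $U$, each point of $U\cap\hat\Pi$ is near exactly one of them. This gives every crossing a locally constant *sign*.

Consider two close points on one strong stable leaf. Their forward orbits cross $\hat\Pi$ almost simultaneously and with equal signs. Observe the pair at a moment when it is away from $\hat\Pi$. We say that the *pasts differ* if, for some $k$, both $k$-th previous crossings exist and have opposite signs. The answer is the same at any later such moment.

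**Lemma 9.** *For a near-averaged field, two distinct points of the maximal invariant set in $U$ that lie on one strong stable leaf have different pasts.*

*Proof.* First take the field $\bar\Xi$. It commutes with rotations and reflections of $\zeta$. So a leaf lies either in the plane $\zeta=0$ or in a half-space $\arg\zeta=\mathrm{const}$. In the first case both points belong to $\Gamma$. This is a $C^1$ arc tangent to $E^{cu}$, so it meets a short leaf only once. Hence we may work with two orbits of (4) in $I>0$.

For $v,v'$ in the same closed half of $\Pi$ we have two facts.

(α) If $v-v'\in\mathcal K$, then $\mathcal Pv-\mathcal Pv'\in\mathcal K$, and the $X$-distance in the metric of Lemma 6 grows by at least $5/4$.

(β) If $\mathcal Pv-\mathcal Pv'\notin\mathcal K$, then the $Y$-distance is at least halved.

Fact (α) follows by integrating Lemma 6(c) along the segment. For (β), split $v-v'$ into a horizontal and a vertical step. The image of the first lies in the cone of half width. The image of the second is smaller than that step by a factor $e^{-c\varepsilon^{-6}}$, by Lemma 5. If their sum is outside $\mathcal K$, its $Y$-component is at most $e^{C_1/b}+2$ times the length of the second image.

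Our two orbits have corresponding crossings $v,v'$. These are distinct, because two different points of one orbit do not approach each other at the strong rate. Indeed, their delay at later crossings would be constant, and on $W^s(O)$ the variable $I$ decays only at the rate $2b$.

If there are infinitely many future crossings, (α) shows that $v-v'\notin\mathcal K$. Otherwise take the last crossings. They both lie on $X=0$, so again $v-v'\notin\mathcal K$.

Now go backward. Suppose $v-v'\notin\mathcal K$ and the signs agree. Neither point is the image of $X=0\pm$: we could give its preimage the same $Y$ as the other preimage and contradict (α). So both have previous crossings in the same half of $\Pi$. By (α) and (β), their difference is outside $\mathcal K$ and its $Y$-component is at least doubled. This cannot continue forever, so the pasts differ.

Finally, suppose that the lemma fails along a sequence with $\Xi_1\to0$. Move each pair along the flow until its distance in the leaf equals a small fixed number. If necessary, move it a little further so that it is away from $\hat\Pi$. Local strong stable leaves depend continuously on the point and on the time-one map [17]. A subsequence thus converges to two distinct points of $\hat\Lambda$ on one leaf. Their pasts differ at a finite rank. By transversality so do the pasts of the approximating pairs, a contradiction. ∎

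*Proof of part (b).* Suppose that an attractor $\mathcal A\subset U$ of a near-averaged field does not contain $O$. Choose an open absorbing neighborhood $Q\subset U$ of $\mathcal A$ whose closure misses $O$. Then $Q$ misses $W^s(O)$. Let $Q_1,\dots,Q_k$ be the components of $Q\cap\hat\Pi$ that meet $\mathcal A$. Each has a sign.

In four dimensions both $W^s(P_\pm)$ and $W^u(P_\pm)$ are surfaces. The first intersection $c_\pm$ of $W^u(P_\pm)$ with $\hat\Pi$ is connected. By Lemma 7, the points of $Q_i$ that never return lie in $W^s(P_\pm)$. They form a relatively closed subset of countably many curves in the three-dimensional section. The remaining points therefore form a connected set, which returns into a single component of $Q\cap\hat\Pi$.

This component meets $\mathcal A$. That is clear if a point of $\mathcal A\cap Q_i$ returns. If such a point tends to $P_\pm$ instead, then $c_\pm\subset\mathcal A$, and nearby points return near $c_\pm$. Denote the component by $Q_{\tau(i)}$.

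The map $\tau$ is onto. Indeed, each $Q_l$ contains either the return of a point of $\mathcal A$, or one of the sets $c_\pm$. In the latter case $P_\pm\in\mathcal A$. By the Butler–McGehee lemma [18], a chain-transitive set that properly contains a hyperbolic equilibrium also contains a nonstationary orbit tending to it. This orbit has a crossing by Lemma 7, since $O\notin\mathcal A$. If its last crossing is in $Q_i$, then $\tau(i)=l$.

Thus $\tau$ is a permutation. The component containing a crossing of $\mathcal A$ therefore determines the signs of all earlier crossings.

Take two points of $\mathcal A$ on one strong stable leaf. If they cross $\hat\Pi$ infinitely often, their late crossings are in the same component, because the orbits converge. Otherwise both tend to the same $P_\pm$. Their last crossings, if both exist, are then in the same component, because $\tau$ is injective. In either case their pasts do not differ. By Lemma 9 the two points coincide.

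We now use the theorem of Bonatti and Crovisier [19]. If a compact invariant set of a $C^1$ diffeomorphism has a dominated splitting with contracting $E^{ss}$, and each strong stable leaf meets the set at most once, then the set lies in the interior of a compact locally invariant $C^1$ submanifold tangent along it to the complementary bundle.

Apply this to $\mathcal A$ and the time-one map. Since $\mathcal A$ is Lyapunov stable, all forward images of a small neighborhood of $\mathcal A$ in this submanifold remain in it, close to $\mathcal A$. By (3) their three-dimensional volumes grow without bound. This is impossible in a compact submanifold.

So every attractor in $U$ contains $O$, and there is exactly one. All arguments apply to every near-averaged field, which proves the persistence statement too. ∎

## 3. CONCLUSION

We have proved that the generalized Lorenz system has a pseudohyperbolic spiral attractor for an open set of positive parameters. Properties (i)–(iv) hold at every point of the attractor with uniform constants. Every orbit of the absorbing domain has a positive maximal Lyapunov exponent, so this domain contains no stable periodic orbits, for the system itself or for any nearby one. The constant $C$ in (3) allows the kind of short-time violations reported in [3].

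The result has two limitations. The parameters (2) are asymptotic, with no explicit bounds on $\varepsilon$ and $\mu_0$, and the point $(\sigma,r,b,\mu)=(10,25,8/3,7)$ studied in [3, 4] is not covered. We also do not prove that the attractor is wild, that is, that it contains persistent homoclinic tangencies.
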